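\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Dynamic Planar Point Location Cannot Be Made Cache-Oblivious}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the external-memory bounds for dynamic planar point location cannot be approached without knowing the block size $B$. A cache-oblivious structure that answers vertical ray shooting queries on $n$ disjoint segments in $O(\log_B^c n)$ I/Os, for any constant $c$, needs $n^{\Omega(1)}$ I/Os per update. When $B$ is known, almost logarithmic update cost suffices. If operations take polylogarithmic time, then ray shooting costs $\Omega(\sqrt{\log n/\log\log n})$ I/Os and identifying a face costs $\Omega(\log n/\log\log n)$ I/Os, even with blocks of $n^{1-\eps}$ words. These results follow from unconditional trade-offs between the number of words that an update changes and the number of blocks that a query reads. They hold for randomized and amortized structures that use any amount of space and any encoding.
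\end{abstract}

\section{Introduction}
In the planar point location problem we store a polygonal subdivision with $n$ edges, and a query asks which face contains a given point. In the dynamic version edges are inserted and deleted. The core of the problem is \emph{vertical ray shooting}: maintain a set of disjoint segments and find the first segment above a query point. This is the two-dimensional analogue of predecessor search, and a long line of work has aimed at solving it equally fast. We show that this goal is unattainable in the cache-oblivious model.

In internal memory the goal has been reached. After the results of Baumgarten et al.~\cite{BJM}, Arge et al.~\cite{ABG}, and Chan and Nekrich~\cite{CN}, Nekrich~\cite{N21} obtained $O(\log n)$ query and update time with linear space.

In the external memory model~\cite{AV} we count I/Os, that is, transfers of blocks of $B$ words between a disk and an internal memory of $M$ words. The structures of~\cite{AABV,ArV,ABR} answer queries in $O(\log_B^2n)$ I/Os, and Iacono, Karsin, and Koumoutsos~\cite{IKK} combined this query cost with much faster updates. Munro and Nekrich~\cite{MN} came within a factor $O((\log\log_Bn)^3)$ of the B-tree bounds. See Table~\ref{tab}. All these structures are tuned to the value of $B$.

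A \emph{cache-oblivious} structure~\cite{FLPR} is an ordinary RAM program that knows neither $B$ nor $M$. Its I/Os are counted under optimal paging, and its bounds should hold for all block sizes simultaneously. Dynamic predecessor search~\cite{BDF,BCR} and static point location~\cite{BCR} both have cache-oblivious solutions with $O(\log_Bn)$ query cost, so one might expect the same for dynamic point location. The classical limitations of the model concern permuting and sorting~\cite{BF}, the constant factor in searching~\cite{Cost}, and the space needed for range reporting~\cite{AHZ}. Cell-probe lower bounds for dynamic point location~\cite{HRS,AHR} give at most $\Omega(\log_Bn)$ when a block is treated as one cell.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|c|}\hline
Reference & Query Cost & Update Cost & \\ \hline
Arge and Vahrenhold \cite{ArV} & $O(\log_B^2n)$ & $O(\log_B^2n)$ & A\\
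Arge et al.\ \cite{ABR} & $O(\log_B^2n)$ & $O(\log_Bn)$ & A\\
Iacono et al.\ \cite{IKK} & $O(\log_B^2n)$ & $O(B^{\eps-1}\log_Bn)$ & A\\
Munro and Nekrich \cite{MN} & $O(\log_Bn(\log\log_Bn)^3)$ & $O(\log_Bn(\log\log_Bn)^2)$ & A\\
Bender et al.\ \cite{BCR} & $O(\log_Bn)$ & static & O\\
Nekrich \cite{N21} & $O(\log n)$ & $O(\log n)$ & O\\ \hline
This paper & if $O(\log_B^cn)$ & $n^{\Omega(1)}$ & O\\
This paper & $\Omega(\sqrt{\log n/\log\log n})$ & if $\log^{O(1)}n$ & O\\
This paper, faces & $\Omega(\log n/\log\log n)$ & if $\log^{O(1)}n$ & O\\ \hline
\end{tabular}
\caption{I/O bounds for vertical ray shooting and, in the last row, for identifying the face. A marks structures that know $B$, and O marks cache-oblivious ones. The query lower bounds hold for all $B\le M\le n^{1-\eps}$.}\label{tab}
\end{table}

In this paper we prove lower bounds that do not decay as the blocks grow. Consider any structure, cache-oblivious or not, that changes $u$ words of $w$ bits per operation and reads $t$ blocks per query. We show that
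\[
t+1=\Omega\left(\sqrt{\frac{\log(n/M)}{\log(uw)}}\,\right)\qquad\text{and}\qquad t+1=\Omega\left(\frac{\log(n/M)}{\log(uw)}\right)
\]
for vertical ray shooting (Theorem~\ref{thm:ray}) and for point location in connected subdivisions (Theorem~\ref{thm:face}) respectively. For $B=n^{1/4}$ and $M=B^2$ the structures marked A answer a query in $O(1)$ I/Os. By our bounds, this is possible only if updates change polynomially many words. A structure that knows $B$ can hide this work in a few block transfers. A cache-oblivious structure does the same work when $B=2$, and there it has to pay for it. Thus not knowing $B$ increases the update cost exponentially (Theorem~\ref{thm:main}).

The second trade-off is tight up to a factor $O((\log\log n)^3)$ for $\log^{O(1)}n\le u\le B$. We do not know whether the square root in the first one is necessary. It can be removed if segments are replaced by $x$-monotone curves.

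\section{Overview}
\subsection{The Model}\label{sec:model}
The disk is an array of $2^w$ words of $w\ge\log n$ bits, initially zero, divided into blocks of $B$ words. The internal memory has $M\ge B$ words and keeps its content between operations. Computation is free, and so is access to an infinite random string. The structure may know $n$, $B$, and $M$, and a word may hold any function of the data.

We only need decision queries. For ray shooting we ask whether a given vertical segment meets a stored segment. For point location we ask whether two given points lie in the same face. These questions are answered by one ray shooting query and by two point location queries respectively, however the faces are named. In every fixed sequence of operations, each decision may be wrong with probability $1/3$.

An operation \emph{changes} a word of the disk if the word has different values before and after the operation. Consider any sequence of $U$ updates and $R$ queries that starts with the empty input and never has more than $n$ segments at a time. A structure has \emph{write cost} $u\ge1$ and \emph{query cost} $t$ if, in expectation,
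\begin{itemize}
\item[(i)] the operations change at most $u(U+R)$ words, and
\item[(ii)] the queries read at most $tR+uU$ blocks.
\end{itemize}
Both costs are amortized, and queries may reorganize the structure. Updates may read the entire disk for free.

\subsection{Our Approach}
Think of a \emph{stack} as a tall pile of parallel, equally spaced segments, of which a random subset is present. Stacks are arranged in $L$ layers, like the nodes of a segment tree of degree $K$: a stack spans $K$ stacks of the layer below. Long stacks are replaced often and short stacks rarely. A short vertical query segment can meet one position in one stack of every layer.

To answer a query with much fewer than $L$ I/Os, a structure should store together those parts of different stacks that are met by the same queries. We prevent this by giving every new stack one of $K$ slopes. A change of slope slides the $K$ shorter stacks against each other, relative to the new stack, by much more than a block. If $K$ is much larger than $u$, the structure can afford neither to rearrange the shorter stacks nor to prepare them for all slopes in advance.

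Two difficulties have to be overcome. First, the argument must apply to arbitrary encodings. We show that a fast structure would allow us to answer a set of queries from a small sample of its blocks. If the slopes are chosen well, these queries touch more random positions than the sample can describe. Second, segments are straight. A small change of slope in a low layer moves a long segment very far, and it must still pass through shorter stacks without crossing their segments. Slopes built from fractions with prime denominators meet both needs.

Several tools come from earlier work. The underlying query is a marked ancestor query~\cite{AHR}. Turning a tree of versions into a static problem on a butterfly graph is an idea of P\u{a}tra\c{s}cu~\cite{Pat}, and we store versions by node copying~\cite{DSST}. The sampling argument is a form of cell sampling~\cite{PTW}. Lemma~\ref{lem:tilt} is in the spirit of~\cite{AIKPS}, and Lemma~\ref{lem:heavy} follows the analysis of expander walks~\cite{AKS}. Encoding a sum by shifting the faces of a subdivision goes back to~\cite{HRS}. What we add is the sliding of stacks, which makes the bound independent of the block size, and its realization in the plane.

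Section~\ref{sec:net} defines an abstract problem on networks of stacks. Sections~\ref{sec:static} and~\ref{sec:dyn} prove the lower bound for it, first for static and then for dynamic structures. Sections~\ref{sec:ray} and~\ref{sec:face} contain the geometric constructions, and Section~\ref{sec:co} derives the main result. Appendix~\ref{sec:curves} treats curves; it is the simplest example of a network and can be read as an illustration.

\section{Networks of Stacks}\label{sec:net}
We may assume that $u$ is an integer and that $n$ is sufficiently large. Let $\kappa=(uw)^3$, so that $\kappa\ge\log^3n$. Let $L$ be an integer with $100\le L\le\log n$. We write $[K]=\{0,\dots,K-1\}$ and $\chi(x)=e^{2\pi\mathrm{i}x}$.

\myparagraph{Tilts.}
By the prime number theorem, the interval $(\kappa^6,2\kappa^6]$ contains at least $\kappa^5$ primes. Cut it into $\kappa$ equal parts. Some part $(Q,\bar Q]$ contains at least $\kappa^4$ primes, and $\bar Q\le(1+1/\kappa)Q$. From this part we choose disjoint sets $\mathcal P_1,\dots,\mathcal P_L$ of $\kappa^3$ primes each. The \emph{tilts} of layer $j$ are the fractions
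\[
\Sigma_j=\{\,a/p:\ p\in\mathcal P_j,\ a\in\{1,\dots,Q\}\,\}\subset(0,1).
\]
Every layer has $K=\kappa^3Q$ tilts, and $\kappa^9\le K\le2\kappa^9$. Let $\beta_j(z)=\frac1K\sum_{\sigma\in\Sigma_j}\chi(z\sigma)$.

\begin{lemma}\label{lem:tilt}
If $z$ is real and $\kappa<|z|\le\kappa n$, then $|\beta_j(z)|\le3/\kappa$.
\end{lemma}
\begin{proof}
The interval $(z-\kappa,z+\kappa)$ contains at most $2\kappa$ integers. They are nonzero and at most $2^\kappa$ in absolute value, so at most $2\kappa^2$ primes divide one of them. These primes contribute at most $2/\kappa$ to $|\beta_j(z)|$. For every other $p\in\mathcal P_j$, the distance from $z/p$ to the nearest integer is at least $\kappa/(2Q)$. Hence the geometric sum $\sum_{a=1}^Q\chi(za/p)$ has absolute value at most $Q/\kappa$.
\end{proof}

\myparagraph{Networks.}
A \emph{network} of degree $\Delta$, where $K$ divides $\Delta$, is a graph whose vertices are called stacks. Its vertex set $V$ consists of layers $V_0,\dots,V_L$ with the following properties.
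\begin{itemize}
\item[(i)] For $j\ge1$, the layer $V_j$ is partitioned into \emph{groups} of $\Delta$ stacks. All stacks in a group have the same $\Delta$ \emph{children} in $V_{j-1}$, and different groups have disjoint sets of children.
\item[(ii)] Every stack $v\in V_j$, $j\ge1$, has a tilt $\sigma(v)\in\Sigma_j$, and every child $v'$ has an \emph{index} $k(v')\in[K]$. Each tilt occurs $\Delta/K$ times in a group, and each index occurs $\Delta/K$ times among its children.
\item[(iii)] $|V|\le\kappa|V_L|$.
\end{itemize}
A \emph{route} is a sequence $r=(v_0,\dots,v_L)$ in which $v_{j-1}$ is a child of $v_j$. For a given route we write $k_j=k(v_{j-1})$ and $\sigma_j=\sigma(v_j)$. Every stack lies on at most $\Delta^L$ routes. The number of routes is $N=|V_L|\Delta^L$, so
\begin{equation}\label{eq:N}
N\ge|V|\Delta^L/\kappa\qquad\text{and}\qquad N\ge\kappa^{9L}.
\end{equation}

\myparagraph{Tests.}
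Let $m\le n$ be a multiple of $K$ and let $g=m/K$. Every route comes with integer \emph{offsets} $o_1(r),\dots,o_L(r)$ such that
\begin{equation}\label{eq:off}
\Bigl|o_j(r)-g\sum_{i\le j}k_i\sigma_i\Bigr|\le L.
\end{equation}
An \emph{item} is a pair $(v,z)$ with $v\in V$ and $z\in\Z$. A \emph{test} is a pair $(r,h)$ of a route and a height $h\in[m]$. Its items are $(v_j,h-o_j(r))$ for $j=1,\dots,L$. We \emph{mark} every item independently with probability $1/(20L)$. A test is \emph{blocked} if one of its items is marked, and \emph{clear} otherwise. The abstract problem is to store the marks so that we can tell which tests are clear.

\myparagraph{Expansion.}
We now show that few tests can stay inside a small part of every stack. The next lemma handles one layer; $\|\cdot\|$ is the norm of $L^2(\mathbb R)$.

\begin{lemma}\label{lem:step}
Consider a group in $V_j$ and a function $f_{v'}\in L^2(\mathbb R)$ for each of its children $v'$. For every $v$ in the group let
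\[
f^*_v(y)=\frac1\Delta\sum_{v'}\int_0^1f_{v'}\bigl(y+g\,k(v')\sigma(v)+\zeta\bigr)\,d\zeta .
\]
Then $\sum_v\|f^*_v\|^2\le\sum_{v'}\|f_{v'}\|^2$. If each $f_{v'}$ vanishes outside a set of measure at most $m/\kappa^3$, then $\sum_v\|f^*_v\|^2\le(8/\kappa)\sum_{v'}\|f_{v'}\|^2$.
\end{lemma}
\begin{proof}
Let $\widehat f(\xi)=\int f(y)\chi(-\xi y)\,dy$ and $\psi(\xi)=\int_0^1\chi(\xi\zeta)\,d\zeta$. We have $|\psi(\xi)|\le\min(1,1/|\xi|)$. By property (ii),
\[
\sum_v|\widehat{f^*_v}(\xi)|^2=\frac{|\psi(\xi)|^2}{\Delta}\sum_{v',v''}\widehat{f_{v'}}(\xi)\,\overline{\widehat{f_{v''}}(\xi)}\;\beta_j\bigl(\xi g(k(v')-k(v''))\bigr)\le\lambda(\xi)\sum_{v'}|\widehat{f_{v'}}(\xi)|^2,
\]
where $\lambda(\xi)=|\psi(\xi)|^2\max_{k\in[K]}\frac1K\sum_{k'\in[K]}|\beta_j(\xi g(k-k'))|$. Since $\lambda\le1$, the first claim follows from Plancherel's theorem.

For the second claim we distinguish three ranges. If $|\xi|>\kappa$, then $\lambda(\xi)\le\kappa^{-2}$. If $\kappa^2/m\le|\xi|\le\kappa$, then Lemma~\ref{lem:tilt} applies whenever $|k-k'|>K/\kappa$. This excludes at most $3K/\kappa$ values of $k'$, so $\lambda(\xi)\le6/\kappa$. Finally, $|\widehat{f_{v'}}(\xi)|^2\le(m/\kappa^3)\|f_{v'}\|^2$ for all $\xi$ by the Cauchy--Schwarz inequality. Hence the range $|\xi|<\kappa^2/m$ contributes at most $(2/\kappa)\sum_{v'}\|f_{v'}\|^2$ to the integral over $\xi$.
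\end{proof}

\begin{lemma}\label{lem:heavy}
Suppose that at most $m/\kappa^4$ items of every stack are declared heavy. Then at most $\kappa^{-L/5}mN$ tests have $L/2$ or more heavy items.
\end{lemma}
\begin{proof}
Fix $J\subseteq\{1,\dots,L\}$ with $|J|\ge L/2$. Let $C_J$ be the number of tests whose items are heavy in all layers of $J$. Let $A_v$ be the set of reals within distance $3L$ of some $z$ such that $(v,z)$ is heavy. Its measure is at most $6Lm/\kappa^4\le m/\kappa^3$.

For $v\in V_0$ let $f_v$ be the indicator function of $[0,m)$. For $v\in V_j$, $j\ge1$, let $f_v$ be the function $f^*_v$ of Lemma~\ref{lem:step}, set to zero outside $A_v$ if $j\in J$. The second claim of that lemma applies to at least $|J|-1$ layers. Therefore
\[
\sum_{v\in V_L}\|f_v\|^2\le(8/\kappa)^{L/2-1}\,m|V|.
\]
Given a route, $y_0\in[0,m)$, and $\zeta\in[0,1]^L$, put $y_j=y_0-\sum_{i\le j}(gk_i\sigma_i+\zeta_i)$. Unfolding the definition, we see that $\Delta^L\sum_{v\in V_L}\int f_v$ is the sum, over all routes, of the measure of the pairs $(y_0,\zeta)$ with $y_j\in A_{v_j}$ for all $j\in J$. If $y_0\in[h,h+1)$, then $y_j$ is within $3L$ of $h-o_j(r)$ by~\eqref{eq:off}. So every test counted by $C_J$ contributes $1$ to this sum.

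Each $f_v$ is supported on an interval of length $3Lm$. By the Cauchy--Schwarz inequality and~\eqref{eq:N},
\[
C_J\le\Delta^L\Bigl(3Lm|V|\sum_{v\in V_L}\|f_v\|^2\Bigr)^{1/2}\le\sqrt{3L}\,\kappa\,mN\,(8/\kappa)^{L/4-1/2}\le2^L\kappa^{2-L/4}\,mN.
\]
There are at most $2^L$ sets $J$, and $4^L\kappa^{2-L/4}\le\kappa^{-L/5}$ because $L\ge100$ and $\kappa$ is large.
\end{proof}

\myparagraph{Spread Sets.}
Let $\kappa^{-L/6}\le\alpha\le1$. A set $F$ of tests is \emph{$\alpha$-spread} if it has at most $2\alpha m$ tests on every route and $|F|\ge\alpha mN/4$. Fix such a set, independently of the marks.

Call an item heavy if it belongs to more than $2\alpha\kappa^4\Delta^L$ tests of $F$, and light otherwise. At most $2\alpha m\Delta^L$ tests of $F$ pass through a stack, so a stack has at most $m/\kappa^4$ heavy items. Since $\kappa^{-L/5}\le\alpha/8$, Lemma~\ref{lem:heavy} shows that at least half of the tests in $F$ have more than $L/2$ light items. Such a test has a marked light item with probability at least $1-e^{-1/40}>1/50$. Let $Z$ be the number of tests in $F$ with a marked light item. Then $\E Z\ge|F|/100$.

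We use McDiarmid's inequality~\cite{McD}: if $Z$ is a function of independent variables and the $i$-th variable can change it by at most $c_i$, then $\Pr[Z\le\E Z-x]\le\exp(-2x^2/\sum c_i^2)$. Here $c_i$ is the number of tests in $F$ that contain the $i$-th light item. Thus $\sum c_i\le L|F|$ and $\sum c_i^2\le2\alpha\kappa^4\Delta^LL|F|$. For $x=|F|/200$ we get from~\eqref{eq:N} that
\[
\frac{2x^2}{\sum c_i^2}\ge\frac{|F|}{40000\,\alpha\kappa^4\Delta^LL}\ge\frac{m|V|}{160000\,\kappa^5L}\ge\frac{m|V|}{\kappa^6}.
\]

\begin{lemma}\label{lem:spread}
For a fixed $\alpha$-spread set $F$, the probability that fewer than $|F|/200$ of its tests are blocked is at most $\exp(-m|V|/\kappa^6)$.
\end{lemma}

\section{Lower Bound: Static Structures}\label{sec:static}
A \emph{paged structure} is built from the marks and from an independent random string. It consists of $S$ \emph{pages} of $b$ bits, where $S$ may be random. There is a fixed ordered set of keys. Every page contains the endpoints of an interval of keys, and these intervals partition the set of keys. The algorithm that answers a test knows the random string. It repeatedly names a key and receives the page whose interval contains that key.

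Assume that $m\ge bN^4$, that $b\,\E S\le\kappa^2m|V|$, and that every test is answered with error probability at most $10^{-5}$. Let
\[
T=\lfloor L/54\rfloor,\qquad\rho=\kappa^{-9},\qquad\alpha=\rho^T\ge\kappa^{-L/6}.
\]
Suppose that a uniformly random test requests at most $T/20$ pages in expectation. We derive a contradiction by finding an $\alpha$-spread set that has a short description and few blocked tests.

\myparagraph{Sampling.}
A test is \emph{accepted} if the algorithm answers ``clear'' after at most $T$ requests. A page is \emph{popular} if, for some route, more than $m/N^2$ accepted tests of that route read it. One route makes at most $TN^2$ pages popular, so there are at most $TN^3$ popular pages.

We keep all popular pages, and we keep every other page independently with probability $\rho$. For every test $\tau$ we also draw an independent uniform number $\gamma_\tau\in[0,1]$. An accepted test $\tau$ that reads $i$ distinct unpopular pages is \emph{selected} if all its pages are kept and $\gamma_\tau\le\rho^{T-i}$. Thus every accepted test is selected with probability exactly $\alpha$. Let $F$ be the set of selected tests. We consider four events.
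\begin{itemize}
\item[(a)] \emph{At least $mN/2$ tests are accepted.} A random test is blocked with probability at most $1/20$, and it needs more than $T$ requests with probability at most $1/20$. So it fails to be accepted with probability less than $0.11$. By Markov's inequality, (a) fails with probability at most $0.22$.
\item[(b)] \emph{On every route, the number of selected tests is within $\alpha m/4$ of $\alpha$ times the number of accepted tests.} Fix the marks and the random string. The selections of two tests are independent unless they share an unpopular page. Hence the number of selected tests on a route has variance at most $m(1+Tm/N^2)\le2Tm^2/N^2$. By Chebyshev's inequality and a union bound over the routes, (b) fails with probability at most $32T/(\alpha^2N)<0.01$.
\item[(c)] \emph{Fewer than $\alpha mN/800$ selected tests are blocked.} A blocked test is accepted only by error, so the expected number is at most $10^{-5}\alpha mN$. Hence (c) fails with probability less than $0.01$.
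\item[(d)] \emph{At most $10\rho\,\E S$ unpopular pages are kept.} This fails with probability at most $0.1$.
\end{itemize}
All four events hold with probability more than $1/2$. In that case $F$ is $\alpha$-spread by (a) and (b), and fewer than $|F|/200$ of its tests are blocked by (c).

\myparagraph{Encoding.}
We list the kept pages, each with one extra bit that says whether it is popular. Under (d) the length of this list is at most
\[
(b+1)(10\rho\,\E S+TN^3)\le21\,m|V|/\kappa^7 .
\]
The list, the random string, and the numbers $\gamma_\tau$ determine $F$. Indeed, we can run the algorithm on every test for up to $T$ requests, and discard the test if it names a key that no listed page covers. For the remaining tests we know the answer and the number of unpopular pages read.

Now fix the random string and the numbers $\gamma_\tau$; they are independent of the marks. Every possible list then describes one fixed set of tests. By Lemma~\ref{lem:spread}, the probability that some list of the above length describes an $\alpha$-spread set $F$ with fewer than $|F|/200$ blocked tests is at most
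\[
2^{1+21m|V|/\kappa^7}\exp(-m|V|/\kappa^6)<1/2 .
\]
This contradiction proves the following lemma.

\begin{lemma}\label{lem:static}
Suppose that a paged structure satisfies $m\ge bN^4$ and $b\,\E S\le\kappa^2m|V|$, and errs on every test with probability at most $10^{-5}$. Then a uniformly random test requests $\Omega(L)$ pages in expectation.
\end{lemma}

\section{Lower Bound: Dynamic Structures}\label{sec:dyn}
From now on $m=\kappa MN^4$, which is a multiple of $K$, and $U=\kappa m|V|$. A \emph{schedule} for a network is a sequence of at most $U$ updates, interrupted by \emph{stops}. It starts with the empty input and never has more than $n$ segments at a time. Every route is assigned to one stop, and every stop has at least one route. Every test is assigned a decision query whose answer, at the stop of its route, tells whether the test is clear. The updates depend on the marks, but the two assignments do not.

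Suppose that we have a schedule and a dynamic structure with write cost $u$ and query cost $t$. We turn them into a paged structure.

\myparagraph{Snapshots.}
Let $N_s$ be the number of routes of stop $s$. We run the schedule, and at stop $s$ we ask the queries of $R_s=\lceil uUN_s/N\rceil$ independent uniformly random tests of that stop. There are at most $uU+N\le2uU$ queries. In expectation, the run changes at most $3u^2U$ words and its queries read at most $(2t+1)uU$ blocks.

For every stop we choose one of its $R_s$ queries uniformly at random. \emph{Snapshot $s$} is the content of the disk and of the internal memory just before that query. We answer a test by running its query from the snapshot of its stop. The error probability is at most $1/3$. The chosen query is a uniformly random test of its stop and is independent of the snapshot. Hence the expected number of blocks read by a uniformly random test is
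\[
\sum_s\frac{N_s}{N}\cdot\frac{\E[\text{blocks read at stop }s]}{R_s}\le2t+1 .
\]

\myparagraph{Pages.}
The keys are the pairs $(i,s)$ of a block address and a stop, in lexicographic order. Let snapshot $0$ be the empty disk. For every word of block $i$ that differs between snapshots $s-1$ and $s$, we create a \emph{record} with key $(i,s)$ that holds the position and the new value of the word. The expected number of records is at most $3u^2U$.

A key has at most $B\le M$ records. So we can cut the keys into intervals with at most $2M$ records each, such that every interval but the last has at least $M$ records. The page of an interval stores its endpoints and its records. If $(i,s)$ is its first key, it also stores block $i$ of snapshot $s$. This page determines block $i'$ of snapshot $s'$ for every key $(i',s')$ in the interval: we apply the records to the stored block if $i'=i$, and to a zero block otherwise. For every stop we add one more key and one more page, which holds the internal memory.

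A query can now be simulated with one request for the internal memory and one request per block that it reads. The simulation remembers the query's own writes. A page has $b=O(Mw)$ bits, and $\E S\le3u^2U/M+N+1=O(u^2U/M)$.

\myparagraph{Summing up.}
We take a constant number of independent copies, with disjoint sets of keys, and answer by majority. This reduces the error probability to $10^{-5}$. Since $\kappa=(uw)^3$, we have $b\le\kappa M$ and $b\,\E S=O(u^2wU)\le\kappa^2m|V|$. A random test requests $O(t+1)$ pages in expectation, and Lemma~\ref{lem:static} applies.

\begin{lemma}\label{lem:dyn}
Suppose that a dynamic problem has a schedule for a network with layers $V_0,\dots,V_L$ and $m=\kappa MN^4\le n$. Then every structure for this problem with write cost $u$ and query cost $t$ satisfies $t+1=\Omega(L)$.
\end{lemma}

\section{Ray Shooting on Straight Segments}\label{sec:ray}
We construct a network of degree $K$ whose items are straight segments. Let
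\[
L=\Bigl\lfloor\sqrt{\log(n/M)/(c\log\kappa)}\Bigr\rfloor
\]
for a sufficiently large constant $c$. We may assume $L\ge100$, since otherwise Theorem~\ref{thm:ray} below is trivial.

\myparagraph{Slopes and Steps.}
Let $D=n^{10}$. A vector $P\in\Z^{2L}$ has coordinates $x_1(P),\dots,x_L(P)$ and $y_1(P),\dots,y_L(P)$. It represents the point $(X(P),Y(P))$, where
\[
X(P)=\sum_{l=1}^Lx_l(P)D^l,\qquad Y(P)=g\sum_{l=1}^Ly_l(P)D^l .
\]
Given tilts $\sigma_i=a_i/p_i\in\Sigma_i$, we put $q_0=1$ and $q_i=p_1\cdots p_i$. The segments of layer $j$ will have slope
\[
\theta_j=g\sum_{i\le j}\frac{a_i}{q_iD^i},\qquad\text{so that}\qquad0\le\theta_j-\theta_i\le2nD^{-i-1}\quad\text{for }i\le j.
\]
The \emph{step} of layer $j$ is the vector $E_j$ with $x_j(E_j)=q_{j-1}$, with $y_{j-i}(E_j)=a_iq_{j-1}/q_i$ for $1\le i<j$, and with all other coordinates zero. Its coordinates are integers in $[0,\bar Q^L]$, and it depends only on $\sigma_1,\dots,\sigma_{j-1}$. By direct substitution,
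\begin{equation}\label{eq:step}
X(E_j)=q_{j-1}D^j,\qquad Y(E_j)=\theta_{j-1}X(E_j),\qquad(\theta_j-\theta_{j-1})X(E_j)=g\sigma_j .
\end{equation}
Thus a step follows the slope of the previous layer exactly, while a line of slope $\theta_j$ gains an extra height of $g\sigma_j$ per step.

\myparagraph{The Network.}
Let $H_j=(L^2+L-j)K\bar Q^L$. The layer $V_j$ consists of all tuples $(\sigma_1,\dots,\sigma_j,P)$ such that
\[
x_l(P)\in[q_{l-1}]\ \text{ for }l\le j,\qquad x_l(P)\in[K\bar Q^{l-1}]\ \text{ for }l>j,\qquad y_l(P)\in[H_j]\ \text{ for all }l .
\]
We call $P$ the \emph{base} of this stack. For $j\ge1$ its tilt is $\sigma_j$, and its child of index $k\in[K]$ is $(\sigma_1,\dots,\sigma_{j-1},P+kE_j)$. The child lies in $V_{j-1}$ because $Kq_{j-1}\le K\bar Q^{j-1}$ and $H_{j-1}=H_j+K\bar Q^L$.

A group consists of the $K$ stacks that differ only in $\sigma_j$. A child with base $P'$ determines its index $\lfloor x_j(P')/q_{j-1}\rfloor$, and therefore its group. This gives properties (i) and (ii) of a network. Property (iii) holds because
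\[
\frac{|V_j|}{|V_L|}\le\frac{K^L\bar Q^{L(L-1)/2}H_0^L}{K^LQ^{L(L-1)/2}H_L^L}\le(1+1/\kappa)^{L^2}(1+1/L)^L\le e^2 .
\]
Both $|V|$ and $N$ are $\kappa^{O(L^2)}$. Hence $U=\kappa m|V|\le M\kappa^{cL^2}\le n$ for a suitable $c$. In particular $m\le n$. Also, $Kq_L$ and all coordinates of all bases are at most $H_0\le N\le n$.

\myparagraph{The Schedule.}
A stack $v\in V_j$ with base $P$ has a \emph{range} $I_v$ and an \emph{axis} $\ell_v$, given by
\[
I_v=\Bigl[X(P)-1,\ X(P)+K\sum_{l\le j}X(E_l)\Bigr],\qquad\ell_v(x)=Y(P)+\theta_j\,(x-X(P))+jn^{-3}.
\]
The range has length at most $2nD^j$. For $j\ge1$ and $-Lm\le z<m$, the segment of the item $(v,z)$ is the graph of $\ell_v+z$ over $I_v$.

The stops are the sequences $(\sigma_1,\dots,\sigma_L)$ in lexicographic order, and a route is assigned to the sequence of its tilts. A stack is \emph{active} at a stop if its tilts form a prefix of the stop. At every stop we store the segments of the marked items of the active stacks. Between two stops we first perform the necessary deletions and then the insertions. A stack is active during one contiguous run of stops, so there are at most $2(L+1)m|V|\le U$ updates.

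\myparagraph{Disjointness.}
Consider two distinct stacks $v\in V_j$ and $v'\in V_i$, where $i\le j$ and $j\ge1$, that are active at the same stop. Let $P$ and $P'$ be their bases and let $\delta=P'-P$. Collecting powers of $D$, we get
\begin{equation}\label{eq:diff}
\ell_v(x)-\ell_{v'}(x)=(j-i)n^{-3}+g\sum_{d=-L}^Lc_dD^d+(\theta_j-\theta_i)(x-X(P')),
\end{equation}
where
\[
c_d=\sum_{f=1}^j\frac{a_f\,x_{f+d}(\delta)}{q_f}-y_d(\delta)
\]
and coordinates with a subscript outside $\{1,\dots,L\}$ are zero. Every $c_d$ is an integer multiple of $1/q_j$, and $|c_d|\le n^2$.

Suppose first that $i<j$ and $x\in I_{v'}$. The terms of~\eqref{eq:diff} with $d\ge0$ add up to a multiple of $1/q_j$, where $q_j\le n$. The terms with $d<0$ and the last term add up to at most $2n^3/D+4n^2/D<n^{-6}$ in absolute value. The first term lies between $n^{-3}$ and $n^{-2}$. We conclude:
\begin{itemize}
\item[(A)] If $i<j$, then on all of $I_{v'}$ the difference $\ell_v-\ell_{v'}$ is at distance at least $n^{-3}/2$ from every integer.
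\end{itemize}

Suppose next that $i=j$ and that the two ranges intersect. Then $|X(\delta)|\le2nD^j$, so $x_l(\delta)=0$ for $l>j$. For $l\le j$ we have $|x_l(\delta)|<q_{l-1}$. We claim that $c_d\ne0$ for some $d\ge1$. If all $x_l(\delta)$ are zero, this holds because $\delta\ne0$. Otherwise let $l$ be the largest subscript with $x_l(\delta)\ne0$. The primes $p_1,\dots,p_{l-1}$ are distinct and their product exceeds $|x_l(\delta)|$. So one of them, say $p_f$, does not divide $x_l(\delta)$. Take $d=l-f$. In the sum that defines $c_d$, the terms after the $f$-th vanish, and the earlier terms have denominators prime to $p_f$. The reduced denominator of the $f$-th term is divisible by $p_f$, since $0<a_f<p_f$. Hence $c_d\ne0$.

Now let $d\ge1$ be the largest subscript with $c_d\ne0$. Then~\eqref{eq:diff} has absolute value at least $D^d(1/n-2n^2/D)\ge n^8$. We conclude:
\begin{itemize}
\item[(B)] If $i=j$ and the ranges intersect, then the axes are parallel and at vertical distance at least $n^8$.
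\end{itemize}
Every segment is a shift of its axis by an integer of absolute value at most $n^2$. By (A) and (B), the segments of all active stacks are pairwise disjoint.

\myparagraph{Queries.}
Consider a route $r=(v_0,\dots,v_L)$ and let $P_j$ be the base of $v_j$. Then $P_0=P_j+\sum_{l\le j}k_lE_l$, so $X(P_0)$ lies in the range of $v_j$. Let $\eta_j=\ell_{v_j}(X(P_0))-Y(P_0)$ for $j\ge1$. By~\eqref{eq:step},
\[
\eta_j=g\sum_{l\le j}k_l\sigma_l\;+\;jn^{-3}+\sum_{l\le j}k_l(\theta_j-\theta_l)X(E_l).
\]
Each term of the last sum lies in $[0,2n^2/D]$. Hence the offsets $o_j(r)=\lfloor\eta_j\rfloor$ satisfy~\eqref{eq:off} and lie in $[0,Lm]$. By (A) with $v'=v_0$, the number $\eta_j$ is at distance at least $n^{-3}/2$ from every integer.

The query of the test $(r,h)$ is the vertical segment at abscissa $X(P_0)$ between the heights $Y(P_0)+h$ and $Y(P_0)+h+1$. It meets the segment of $(v_j,z)$ if and only if $z=h-o_j(r)$. By (B) it meets no segment of any other active stack. So it meets a stored segment exactly when the test is blocked.

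Finally, we round the ordinates of all endpoints to multiples of $1/D$. This moves every segment vertically by at most $1/D$, far less than the margins above. After we multiply all ordinates by $D$, the coordinates are integers with $O(L\log n)$ bits. Lemma~\ref{lem:dyn} gives our first trade-off.

\begin{theorem}\label{thm:ray}
Let $B\le M<n$. Every dynamic structure for vertical ray shooting on at most $n$ disjoint segments with write cost $u$ and query cost $t$ satisfies
\[
t+1=\Omega\Bigl(\sqrt{\log(n/M)/\log(uw)}\Bigr).
\]
This holds even if all coordinates are integers with $O(\log^{3/2}n)$ bits.
\end{theorem}

\section{Point Location in Connected Subdivisions}\label{sec:face}
A face can bend, and this allows a network of size $\kappa^{O(L)}$. Let $L=\lfloor\log(n/M)/(c\log\kappa)\rfloor$ for a sufficiently large constant $c$. Again we may assume $L\ge100$.

\myparagraph{The Network.}
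The stops are the sequences $s=(s_1,\dots,s_{2L})\in[K]^{2L}$ in lexicographic order. A \emph{column} is an integer $x=\sum_{i=1}^{2L}d_iK^{i-1}$ with digits $d_i\in[K]$. The layer $V_j$ consists of all tuples
\[
v_j=(s_1,\dots,s_{2j},d_{2j+1},\dots,d_{2L}).
\]
The children of $v_j$ are obtained by replacing $(s_{2j-1},s_{2j})$ with an arbitrary pair $(d_{2j-1},d_{2j})$. The index of such a child is $d_{2j}$. We number $\Sigma_j$ by $[K]$ and give $v_j$ the tilt with number $s_{2j-1}$. This is a network of degree $K^2$ with $|V|=(L+1)K^{2L}$. Its $N=K^{4L}$ routes are the pairs of a stop and a column. We use the offsets $o_j(r)=\sum_{i\le j}\lfloor gk_i\sigma_i\rfloor$.

\myparagraph{Gates.}
For $0\le i\le2L$ let $G_i$ be the set of integer pairs $(z,l)$ with $-Lm\le z<(2L-i+1)m$ and $0\le l\le2L-i$, in lexicographic order. Let $\mu(v,z)$ be $1$ if the item $(v,z)$ is marked, and $0$ otherwise. At a given stop, the route of column $x$ defines strictly increasing maps $\phi^x_i:G_i\to G_{i-1}$ by
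\[
\phi^x_{2j}(z,l)=(z,\ l+\mu(v_j,z)),\qquad\phi^x_{2j-1}(z,l)=(z+\lfloor gk_j\sigma_j\rfloor,\ l).
\]
For fixed marks, $\phi^x_i$ depends only on $s_1,\dots,s_i$ and on $d_{i+1},\dots,d_{2L}$. Let $\Phi^x_i=\phi^x_1\circ\dots\circ\phi^x_i$, where $\Phi^x_0$ is the identity. If $(r,h)$ is a test with column $x$, then
\begin{equation}\label{eq:lane}
\Phi^x_{2L}\bigl(h-o_L(r),0\bigr)=\bigl(h,\ \text{the number of marked items of }(r,h)\bigr).
\end{equation}
We add an extra column $x^*=K^{2L}$ and let $\Phi^{x^*}_{2L}$ be the inclusion of $G_{2L}$ into $G_0$.

On the vertical line through every column we place vertices at the heights $0,1,\dots,2|G_0|+1$. The \emph{gate} of the $i$-th element of $G_0$, for $i\ge1$, is the open interval between the heights $2i-1$ and $2i$. Gates are not edges.

\myparagraph{Corridors.}
The \emph{rank} of the slab between columns $x$ and $x+1$ is the position of the most significant digit in which they differ. The last slab has rank $2L+1$. In a slab of rank $i$, for every $a\in G_{i-1}$, we join the gates $\Phi^x_{i-1}(a)$ and $\Phi^{x+1}_{i-1}(a)$ by a \emph{corridor}. It consists of one edge between their lower endpoints and one edge between their upper endpoints. Corridors are disjoint because the maps are increasing.

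Every slab also has a top edge and a bottom edge. The trapezoids outside the corridors are subdivided by non-crossing edges between the two columns, so that every vertex of both columns has an edge in the slab. Finally we join one new vertex on the left to all vertices of column $0$, and one new vertex on the right to all vertices of column $x^*$. The subdivision has $O(L^2mK^{2L})\le M\kappa^{cL}\le n$ edges.

\myparagraph{Queries.}
Let $a\in G_{2L}$. The maps $\phi_i,\dots,\phi_{2L}$ are the same on both sides of a slab of rank $i$. Hence the gates $\Phi^x_{2L}(a)$ of any two consecutive columns are joined by a corridor. These corridors and the two triangles at their ends form one face, which meets column $x$ only in the gate $\Phi^x_{2L}(a)$.

By~\eqref{eq:lane}, a test $(r,h)$ with column $x$ is clear if and only if the gate $(h,0)$ of column $x$ and the gate $(h-o_L(r),0)$ of column $x^*$ lie in the same face. The midpoints of these two gates form the query of the test.

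\myparagraph{Updates.}
We build the first subdivision from left to right. A slab of rank $i$ depends only on $s_1,\dots,s_{i-1}$, and we rebuild it whenever this prefix changes. There are at most $K^{2L-i+1}$ slabs of rank $i$. Each of them is built $K^{i-1}$ times, with $O(L^2m)$ updates every time. The total is $O(L^3mK^{2L})\le U$.

We rebuild one slab at a time and never remove its top and bottom edges. Every vertex then stays connected to the leftmost or the rightmost vertex through intact slabs, so the subdivision is always connected. We double all coordinates to make the query points integral, and apply Lemma~\ref{lem:dyn}.

\begin{theorem}\label{thm:face}
Let $B\le M<n$. Every dynamic structure for point location in connected subdivisions with at most $n$ edges, with write cost $u$ and query cost $t$, satisfies
\[
t+1=\Omega\bigl(\log(n/M)/\log(uw)\bigr).
\]
This holds even if all coordinates are integers of absolute value $O(n)$.
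\end{theorem}

If we view gates as vertices and corridors as edges, we obtain a union of disjoint paths, and our queries are connectivity queries. Hence Theorem~\ref{thm:face} also holds for dynamic connectivity in forests.

\section{Cache-Oblivious Structures}\label{sec:co}
\myparagraph{Upper Bounds.}
We first compare the trade-offs with what can be achieved. Let $\log^{c}n\le u\le B$ for a large constant $c$, and run the structure of~\cite{MN} with blocks of $\Theta(\sqrt u)$ words. It changes $\sqrt u\,\log^{O(1)}n\le u$ words per update and answers a query in $O(\log_un\,(\log\log n)^3)$ I/Os. Face boundaries can be kept within the same bounds in B-trees of degree $\Theta(\sqrt u)$ with parent pointers. So for $M\le n^{1-\eps}$, Theorem~\ref{thm:face} is tight up to a factor $O((\log\log n)^3)$. A roughly quadratic gap remains in Theorem~\ref{thm:ray}.

A segment tree of degree $n^\eps$ has constant height. With a cache-oblivious B-tree~\cite{BCR} for every slab, it answers ray shooting queries in $O(\log_Bn)$ I/Os and has amortized update cost $n^{O(\eps)}$. We now show that polynomial update cost is unavoidable.

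\myparagraph{Lower Bounds.}
Starting from an empty cache, LRU paging with $2M$ words makes at most twice as many I/Os as optimal paging with $M$ words~\cite{ST}. We run a cache-oblivious structure under LRU and copy every write to the disk. This gives a structure in the model of Section~\ref{sec:model} with internal memory $O(M)$. If its operations take polylogarithmic amortized time, then its write cost is polylogarithmic, and Theorems~\ref{thm:ray} and~\ref{thm:face} apply directly.

Suppose instead that, for all $B\ge2$ and $M\ge B^2$, queries cost $O(\log_B^cn)$ and updates cost at most $u_0$ amortized I/Os. For $B=2$ and $M=4$, an operation that makes $k$ I/Os changes at most $2k+4$ words. The changed words do not depend on $B$ and $M$. Hence the operations change $O(u_0+\log^cn)$ words amortized, for every block size. Now take $B=\lfloor n^{1/4}\rfloor$ and $M=B^2$. We get a structure with write cost $u=O(u_0+\log^cn)$ and query cost $O(1)$, and both trade-offs give $uw=n^{\Omega(1)}$. This completes the proof of our main result.

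\begin{theorem}\label{thm:main}
Let $c,\eps>0$ be constants and let $\log^2n\le w\le\log^{O(1)}n$. Consider a cache-oblivious structure, possibly randomized, for dynamic vertical ray shooting on $n$ disjoint segments or for dynamic point location in a connected subdivision with $n$ edges.
\begin{itemize}
\item[(i)] If its queries cost $O(\log_B^cn)$ amortized I/Os whenever $M\ge B^2$, then its updates cost $n^{\Omega(1)}$ amortized I/Os for some $B$ and $M\ge B^2$.
\item[(ii)] If its operations take $\log^{O(1)}n$ amortized time, then for all $B\le M\le n^{1-\eps}$ its query cost is $\Omega(\sqrt{\log n/\log\log n})$ I/Os for ray shooting and $\Omega(\log n/\log\log n)$ I/Os for point location.
\end{itemize}
\end{theorem}

\appendix
\section{Ray Shooting on Curves: A Simpler Network}\label{sec:curves}
Suppose that the stored objects are disjoint $x$-monotone curves from a fixed family. A curve is given by a name of $O(\log n)$ bits, and geometric comparisons are free. Choose $L$ as in Section~\ref{sec:face}.

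Let $V_j$ consist of the tuples $(\sigma_1,\dots,\sigma_j,k_{j+1},\dots,k_L)$ with $\sigma_i\in\Sigma_i$ and $k_i\in[K]$. Such a stack has tilt $\sigma_j$, and its child of index $k_j$ is obtained by replacing $\sigma_j$ with $k_j$. This is a network of degree $K$ with $N=K^{2L}$. A route consists of a stop $(\sigma_1,\dots,\sigma_L)$ and a column $x=\sum_ik_iK^{i-1}$. Its offsets are $o_j=\sum_{i\le j}\lfloor gk_i\sigma_i\rfloor$.

The routes through a stack $v\in V_j$ use $K^j$ consecutive columns, and $o_j$ is determined by $v$ and the column. For $j\ge1$ and $-Lm\le z<m$, we represent the item $(v,z)$ by the polygonal curve that has height $z+o_j+j/(L+1)$ at each of these columns. Stacks become active and inactive as in Section~\ref{sec:ray}, so there are at most $2(L+1)m|V|\le U\le n$ updates.

Two active stacks of the same layer use disjoint intervals of columns. If two active stacks of layers $i<j$ overlap, then $o_j-o_i$ is constant on the columns of the shorter stack, so any two of their curves differ there by a nonzero constant. Hence the stored curves are disjoint. A test with column $x$ and height $h$ is blocked exactly when the vertical segment from $(x,h)$ to $(x,h+1)$ meets a stored curve. Lemma~\ref{lem:dyn} gives the following bound.

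\begin{theorem}
Let $B\le M<n$. Every dynamic structure for vertical ray shooting on at most $n$ disjoint $x$-monotone curves with write cost $u$ and query cost $t$ satisfies $t+1=\Omega(\log(n/M)/\log(uw))$.
\end{theorem}

\end{document}
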